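\documentclass[aps,prd,preprint,amsmath,amssymb]{revtex4}
\usepackage{bm}
\usepackage{slashed}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title{Multi-Photon Bremsstrahlung and Pair-Production by Spin-$\frac12$
Particles in the Aharonov-Bohm Potential to All Orders in the Flux}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We calculate the tree-level QED amplitude for a Dirac particle to emit or
absorb any number $n$ of photons in an external Aharonov-Bohm potential. The
result is exact in the flux and holds at all energies and for all
polarizations. For each ordering of the photons it is a sum of
$2\cdot3^{n-1}$ elementary terms, built from free-space amplitudes at complex
momenta. Earlier calculations, whether exact in the flux or not, treated
$n=1$. We show that the Born approximation is the correct small-flux limit
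for every $n$, and that the known angular momentum selection rule fails for
two photons. Closed spectra are obtained for non-relativistic double
bremsstrahlung and for radiative pair-production near threshold.
\end{abstract}

\maketitle

\section{Introduction}

A thin tube of magnetic flux scatters charged particles although it exerts no
force on them. This is the Aharonov-Bohm (AB) effect \cite{ahar59}. Since the
tube can take up transverse momentum, it also allows an electron to radiate
and a photon to turn into a pair.

Bremsstrahlung in the AB potential was first studied for spinless particles,
non-relativistically in \cite{sereb88} and relativistically in \cite{gal90}.
For Dirac particles, Audretsch, Jasper and Skarzhinsky calculated
single-photon bremsstrahlung \cite{aud96} and pair-production \cite{skar96}
exactly in the flux; see also \cite{aud98}. They found a selection rule on the
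signs of the angular momenta. Spinless pair-production was treated in
\cite{sha04}. Radiative corrections to elastic scattering, at lowest order in
the flux, were given in \cite{alb00}.

Al-Binni and Shikakhwa \cite{bin04} calculated the two single-photon processes
for Dirac particles in the Born approximation, and found agreement with
\cite{aud96,skar96} at low energies. They left open the partial wave analysis
of the Born amplitudes.

The exact calculations rest on a tabulated integral of three Bessel functions,
one for each external particle. With two or more photons the exact electron
propagator enters and this method no longer suffices. To our knowledge, no
such amplitude has been evaluated.

In this paper we find the amplitude for \emph{any number of photons} attached
to one electron line, to all orders in the flux. The result, equation
(\ref{main}), contains no integrals and no infinite sums. Two known ideas are
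used. Waves around a branch line are represented by Sommerfeld contour
integrals \cite{som96}, as has long been done for elastic AB scattering
\cite{jac90}. Tree amplitudes are rebuilt from their poles at complex momenta,
as in the recursion of Britto, Cachazo, Feng and Witten \cite{bcfw}. The new
step is to show that the exact propagator maps a simple class of Sommerfeld
integrals into itself, so that the perturbation series reduces to algebra.

We take an infinitely thin tube along the $z$-axis, oriented so that
$e\Phi/2\pi=N+\delta$ with $N\ge0$ an integer and $0<\delta<1$. In cylindrical
coordinates $(\rho,\varphi,z)$ we gauge the potential away. The wavefunctions
then obey the free Dirac equation for $\rho>0$, together with
\begin{equation}
\psi(\varphi+2\pi)=e^{-2\pi i\delta}\psi(\varphi). \label{mono}
\end{equation}

Section II contains the derivation of the amplitude, its Born limit, and its
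application to bremsstrahlung. Section III treats pair-production, and section
IV gives the conclusions and the remaining problems.

We use the metric $(+,-,-,-)$, the normalization $\bar uu=2m$, and the
projectors $\Pi_{\uparrow,\downarrow}=(1\pm\Sigma^3)/2$. For any vector,
$X_\pm=X^1\pm iX^2$.

\section{Bremsstrahlung in the AB potential}

\subsection{Wavefunctions}

Shrinking a tube of finite radius selects the following modes
\cite{hag90,aud96}. For radial momentum $\kappa$ and integer $\ell$,
\begin{equation}
\Pi_\uparrow\psi\propto J_{\pm(\ell-\delta)}(\kappa\rho)\,e^{i(\ell-\delta)\varphi},
\qquad
\Pi_\downarrow\psi\propto J_{\pm(\ell+1-\delta)}(\kappa\rho)\,e^{i(\ell+1-\delta)\varphi},
\label{modes}
\end{equation}
with the upper sign for $\ell\ge0$ and the lower sign for $\ell<0$. The
corresponding self-adjoint boundary condition is local square integrability,
together with the absence of a term $\rho^{\delta-1}e^{i(1-\delta)\varphi}$ in
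$\Pi_\downarrow\psi$. It is satisfied whenever
\begin{equation}
\psi=(\rho e^{i\varphi})^{-\delta}\,\zeta+\mathcal O(1),\qquad\rho\to0,
\label{bc}
\end{equation}
with a spinor $\zeta$ that is independent of $\rho$ and $\varphi$.

Our derivation does not depend on the signs of the energies, so we count all
photon momenta $k_1,\dots,k_n$ as incoming. An emitted photon is obtained by
$k\to-k$, $\epsilon\to\epsilon^*$. The initial electron has momentum $p$,
azimuth $\varphi_i$ and spinor $u_i$. The final one has $p'$, $\varphi_f$ and
$u_f$. Put $K_{hj}=k_{j+1}+\dots+k_h$ and $q=p'-p-K_{n0}$. Then
\begin{equation}
S_{fi}=-ie^n(2\pi)^2\delta(q^0)\delta(q^3)\,\mathcal M_n ,
\end{equation}
where $\mathcal M_n$ is the sum over the $n!$ orderings of the photons of
\begin{equation}
M_n=\int d^2x\;\bar\psi_f\,\slashed\epsilon_n e^{-ik_n\cdot x}\,\psi_{n-1}.
\label{Mdef}
\end{equation}
Here $\psi_f$ is the exact final scattering state, $\psi_0$ is the exact
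initial one, and
\begin{equation}
(i\slashed\partial-m_h)\psi_h=\slashed\epsilon_h e^{-ik_h\cdot x}\psi_{h-1}.
\label{hier}
\end{equation}
The integral (\ref{Mdef}) is taken over $\rho<R$ and averaged over
$R\to\infty$, which is the usual adiabatic cut-off.

The Feynman prescription is $m_h=m-i\eta$ for $0<h<n$, with $\eta\to0^+$ at
the end, while $m_0=m_n=m$. For $\eta>0$ the propagator decays exponentially
and the modes (\ref{modes}) grow exponentially. Hence, for $0<h<n$, $\psi_h$
is the unique solution of (\ref{mono}) and (\ref{hier}) that obeys the
boundary condition and is bounded at large $\rho$. It is therefore enough to
exhibit such a solution.

Let $E_j$ and $p_j^3$ be the energy and the $z$-component of $p+K_{j0}$. We
call the complex curve
\begin{equation}
p_j(\theta)=(E_j,\ \kappa_j\cos\theta,\ \kappa_j\sin\theta,\ p_j^3),\qquad
\kappa_j^2=E_j^2-(p_j^3)^2-m_j^2,
\end{equation}
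the $j$th \emph{shell}, with $\kappa_j$ in the first quadrant. Thus
$p=p_0(\varphi_i)$ and $p'=p_n(\varphi_f)$.

For $j<h$, a \emph{node} $(j,h)$ is a pair of angles $(\alpha,\beta)$ at which
momentum is conserved without the help of the tube:
\begin{equation}
p_j(\alpha)+K_{hj}=p_h(\beta).
\end{equation}
Let $\mathbf Q$ be the transverse part of $K_{hj}$, and put
$\Delta=\beta-\alpha$. Then
\begin{equation}
\cos\Delta=\frac{\kappa_j^2+\kappa_h^2-Q^2}{2\kappa_j\kappa_h},\qquad
e^{i\alpha}=\frac{Q_+}{\kappa_he^{i\Delta}-\kappa_j},\qquad
\mathcal J\equiv2\kappa_j\kappa_h\sin\Delta .
\label{node}
\end{equation}
Up to a common shift of $\alpha$ and $\beta$ by $2\pi$ there are two nodes,
with opposite values of $\Delta$. We fix the branch by
\begin{equation}
|\re\Delta|<\pi,\qquad\text{or}\qquad
\Delta=\pm(\pi-i\tau)\quad\text{if }\cos\Delta=-\cosh\tau,\ \tau>0 .
\label{branch}
\end{equation}
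For real $\kappa_j,\kappa_h$ the second case is the limit of the first as
$\im\kappa\to0^+$, because $\cos\Delta$ increases with both $\kappa$'s when
$Q>\kappa_j+\kappa_h$.

The nodes are the zeros of the propagator denominators
\begin{equation}
(p_j(\theta)+K_{hj})^2-m_h^2
=\kappa_h^2-\kappa_j^2-Q^2-\kappa_j(Q_-e^{i\theta}+Q_+e^{-i\theta}).
\label{den}
\end{equation}
By (\ref{node}), the derivative of (\ref{den}) at $\theta=\alpha$ is
$-\mathcal J$. Likewise, the derivative of $(p_h(\theta)-K_{hj})^2-m_j^2$ at
$\theta=\beta$ is $+\mathcal J$.

We assume that the momenta are generic, in the following sense. No $\kappa_j$,
$Q$ or $\mathcal J$ vanishes. The nodes on a shell differ from one another,
from $\varphi_i$ on shell $0$, and from $\varphi_f$ on shell $n$. The
transverse parts of $p$ and $K_{n0}$ are not parallel. These conditions remove
a set of measure zero.

Next we define the free electron lines
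\begin{equation}
B_{jj}=1,\qquad T_{hj}(P)=\slashed\epsilon_hB_{h-1,j}(P),\qquad
B_{hj}(P)=\frac{1}{\slashed P+\slashed K_{hj}-m_h}\,T_{hj}(P),
\end{equation}
and attach to each node the matrix
\begin{equation}
\mathcal N=\frac{\slashed p_h(\beta)+m_h}{\mathcal J}\;T_{hj}\big(p_j(\alpha)\big).
\label{N}
\end{equation}
The flux enters through the kernel
\begin{equation}
C(\theta)=e^{-i\delta\theta}C_0(\theta),\qquad
C_0(\theta)=\frac{e^{-i\theta\Sigma^3/2}}{2\sin(\theta/2)}
=i\,\frac{\Pi_\uparrow+w\Pi_\downarrow}{w-1},\qquad w=e^{i\theta}.
\label{C}
\end{equation}
It obeys (\ref{mono}), and it has one pole per period, with unit residue at
$\theta=0$. Finally, we define spinors $a_h(\theta)$ by the recursion
\begin{equation}
a_0(\theta)=2i\sin\pi\delta\;C(\theta-\varphi_i)u_i,\qquad
a_h(\theta)=\sum_{j<h}\ \sum_{(j,h)}C(\theta-\beta)\,\mathcal N\,a_j(\alpha),
\label{rec}
\end{equation}
where the inner sum runs over the two nodes. Since $C$ is proportional to a
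rotation about the $z$-axis,
\begin{equation}
(\slashed p_h(\theta)-m_h)\,a_h(\theta)=0. \label{onshell}
\end{equation}

For complex $\theta$, let $\hat\theta=\re\theta+\frac\pi4\tanh(\im\theta)$.
Let $\Gamma_\varphi$ be the curve $\hat\theta=\varphi$, traversed upwards. We
claim that
\begin{align}
\psi_h={}&H(\varphi)\,B_{h0}(p)\,u_i\,e^{-i(p+K_{h0})\cdot x}
+\sum_{j=0}^h\int_{\Gamma_\varphi}\frac{d\theta}{2\pi i}\,
B_{hj}\big(p_j(\theta)\big)\,a_j(\theta)\,e^{-i(p_j(\theta)+K_{hj})\cdot x}
\nonumber\\
&+\sum_{j<g\le h}\ \sum_{(j,g)}
\big[\Theta(\varphi-\hat\alpha)-\Theta(\varphi-\hat\beta)\big]\,W(x),
\label{psi}\\
W(x)={}&B_{hg}\big(p_g(\beta)\big)\,\mathcal N\,a_j(\alpha)\,
e^{-i(p_g(\beta)+K_{hg})\cdot x}.\nonumber
\end{align}
Here $\Theta$ is the step function. The function $H$ equals $e^{-i\pi\delta}$
for $\varphi_i<\varphi<\varphi_i+2\pi$ and is extended by (\ref{mono}). The
last sum includes all $2\pi$-shifts of the nodes, so (\ref{psi}) obeys
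(\ref{mono}). We verify the claim in four steps.

\emph{(i) Convergence and large $\rho$.} With $s=\im\theta$ and
$\chi=\varphi-\re\theta$, the exponential in the $j$th integral has modulus
$e^{-\rho\Lambda}$, where
\begin{equation}
\Lambda=\im[\kappa_j\cos(\theta-\varphi)]
=\im\kappa_j\,\cos\chi\,\cosh s+\re\kappa_j\,\sin\chi\,\sinh s .
\label{decay}
\end{equation}
On $\Gamma_\varphi$ we have $\chi=\frac\pi4\tanh s$. Then $\Lambda$ grows like
$e^{|s|}$, and it is positive except at $s=0$ for real $\kappa_j$. The
integrals thus converge. Those with $\im\kappa_j>0$ are exponentially small at
large $\rho$, since the contour can be indented around any nearby pole while
keeping $\Lambda>0$. Those with real $\kappa_j$ are dominated by the saddle
point $\theta=\varphi$. If a real pole $\theta_0$ is near the saddle, the
substitution $t=\sin\frac12(\theta-\varphi)$ turns its contribution into a
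Fresnel function of $\sqrt\rho\,\sin\frac12(\theta_0-\varphi)$ \cite{pau38}.
This function is bounded and has bounded variation.

For a node with non-real momentum, the vector
$\mathbf y=\im\mathbf p_j(\alpha)=\im\mathbf p_g(\beta)$ is non-zero, and $W$
decays in the half-plane $\mathbf y\cdot\mathbf x>0$. By (\ref{decay}), the
directions $\hat\alpha$ and $\hat\beta$ lie inside this half-plane. Reducing
$\chi$ continuously to zero shows that $\re\alpha$ and $\re\beta$ lie in its
closure, and in its interior if the corresponding $\kappa$ is complex.
Therefore (\ref{branch}) is precisely the branch for which the whole sector
between $\hat\alpha$ and $\hat\beta$ lies in the half-plane. When both
$\kappa$'s are real this follows by continuity. These sector terms are thus
exponentially small. Only the nodes $(0,n)$ can be real, and for them $W$ is
bounded. So $\psi_h$ is bounded at large $\rho$.

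\emph{(ii) Smoothness.} When $\varphi$ increases and $\Gamma_\varphi$ crosses
a pole, the integral jumps by the residue. There are three kinds of poles. The
pole of $a_0$ at $\varphi_i$ gives $2i\sin\pi\delta$ times the plane wave in
the first term, which cancels the jump $e^{-i\pi\delta}-e^{i\pi\delta}$ of
$H$. The pole of $B_{hj}$ at the angle $\alpha$ of a node $(j,g)$ gives $-W$,
by (\ref{den}) and (\ref{N}). The pole of $a_g$ at the angle $\beta$ of that
node gives $+W$. The last two jumps cancel those of the step functions. Hence
$\psi_h$ is smooth for $\rho>0$, and it may be differentiated with the
contours and step functions held fixed.

\emph{(iii) The Dirac equation.} For $j<h$, the operator
$i\slashed\partial-m_h$ turns $B_{hj}$ into $\slashed\epsilon_hB_{h-1,j}$. It
annihilates the integral with $j=h$, by (\ref{onshell}), and the sector terms
with $g=h$, by (\ref{N}). This gives (\ref{hier}). For $h=0$, (\ref{psi})
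solves the homogeneous equation and consists of the incident plane wave and an
outgoing cylindrical wave, as required.

\emph{(iv) The boundary condition.} The function
$F(w)=e^{i\delta\theta}B_{hj}a_j$ is rational in $w$. It is finite at $w=0$
and $w=\infty$, because this holds for $C_0$ and, by (\ref{den}) with
$Q\neq0$, for every propagator. The constant $F(0)$ contributes a multiple of
$e^{-i\delta\varphi}H^{(1)}_\delta(\kappa_j\rho)\,e^{i\mathbf Q\cdot\mathbf x}$,
which has the form (\ref{bc}). The remainder $w^{-\delta}[F(w)-F(0)]$ is
$\mathcal O(w^{1-\delta})$ at one end of the contour and
$\mathcal O(w^{-\delta})$ at the other. Its integral therefore stays bounded
as $\rho\to0$. The other terms of (\ref{psi}) are bounded too, and the claim
is proved.

\subsection{Amplitude and Cross-section}

Replace $\psi_f$ in (\ref{Mdef}) by one of the modes (\ref{modes}), say
$\phi$. By (\ref{hier}) with $h=n$, the integrand is the divergence
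$i\nabla\cdot(\bar\phi\bm\gamma\psi_n)$. A small circle around the origin
contributes $\mathcal O(\rho^{1-\delta})$, since the product of the two
singular terms in (\ref{bc}) is multiplied by $\oint\gamma^\rho d\varphi=0$.
We are left with
\begin{equation}
iR\oint d\varphi\;\bar\phi\,\gamma^\rho\,\psi_n\Big|_{\rho=R}.
\label{flux}
\end{equation}
As $\phi=\mathcal O(R^{-1/2})$, we need each angular harmonic of $\psi_n$ only
up to terms $o(R^{-1/2})$. The terms of (\ref{psi}) that are not exponentially
small behave as follows.

The plane wave has harmonics $R^{-1/2}e^{\pm i\tilde\kappa R}$, where
$\tilde\kappa$ is the transverse momentum of $p+K_{n0}$. Since
$\tilde\kappa\ne\kappa_n$, its contribution to (\ref{flux}) oscillates and
averages to zero.

The integral with $j=0$ contains the factor $e^{i\mathbf Q\cdot\mathbf x}$.
Away from real poles the saddle point gives $R^{-1/2}$, and stationary phase
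in $\varphi$ gives another $R^{-1/2}$. At a real pole the phase
$\mathbf Q\cdot\mathbf x$ is not stationary, by genericity. Integrating by
parts against the Fresnel function then also gives $\mathcal O(R^{-1})$. This
integral does not contribute.

The sector term of a real node is a plane wave moving in the direction
$\beta$, restricted to a sector narrower than $\pi$. Its only stationary point
is the edge $\varphi=\beta$. It gives an outgoing wave concentrated in that
direction, which does not contribute for $\varphi_f\ne\beta$.

In the integral with $j=n$, we take the angular harmonic at fixed
$\theta-\varphi$ and then use the saddle point. The result is the
corresponding harmonic of
\begin{equation}
a_n(\varphi)\,\frac{e^{i\kappa_nR+i\pi/4}}{\sqrt{2\pi\kappa_nR}},
\end{equation}
with a principal value at any real pole.

We now superpose the modes to form $\psi_f$, whose outgoing part is
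$u_f\sqrt{2\pi/\kappa_nR}\,e^{i\kappa_nR-i\pi/4}\,\delta(\varphi-\varphi_f)$.
Its incoming part contributes only oscillating terms. Then (\ref{flux})
becomes $-\bar u_f\gamma^\rho a_n(\varphi_f)/\kappa_n$, and (\ref{onshell})
gives
\begin{equation}
M_n=-\frac1m\,\bar u_f\,a_n(\varphi_f). \label{Ma}
\end{equation}

It remains to iterate (\ref{rec}). A \emph{chain} $c$ is a sequence
$0=j_0<j_1<\dots<j_r=n$, together with a choice of one of the two nodes
$(j_{s-1},j_s)$ for each step $s$. The number of chains is
$\sum_r\binom{n-1}{r-1}2^r=2\cdot3^{n-1}$. We arrive at our main result:
\begin{subequations}\label{main}
\begin{equation}
\boxed{\;M_n=\frac{\sin\pi\delta}{\pi}\;e^{-i\delta(\varphi_f-\varphi_i)}
\sum_c e^{i\delta(\Delta_1+\dots+\Delta_r)}\;\mathcal B_c\;}
\end{equation}
where the coefficients
\begin{equation}
\mathcal B_c=-\frac{2\pi i}{m}\,\bar u_f\,C_0(\varphi_f-\beta_r)\,\mathcal N_r\,
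C_0(\alpha_r-\beta_{r-1})\,\mathcal N_{r-1}\cdots
\mathcal N_1\,C_0(\alpha_1-\varphi_i)\,u_i
\end{equation}
\end{subequations}
do not depend on the flux. The overall phase is conventional. In particular,
\begin{align}
M_1={}&-4i\sin\pi\delta\sum_{(0,1)}\frac{1}{\mathcal J}\,
\bar u_f\,C(\varphi_f-\beta)\,\slashed\epsilon_1\,C(\alpha-\varphi_i)\,u_i,
\label{M1}\\
M_2={}&-4i\sin\pi\delta\;\bar u_f\bigg[\sum_{(0,2)}C(\varphi_f-\beta)\,
\slashed\epsilon_2\,\frac{\slashed p_0(\alpha)+\slashed k_1+m}
{2\mathcal J\,p_0(\alpha)\cdot k_1}\,\slashed\epsilon_1\,C(\alpha-\varphi_i)
\nonumber\\
&+\sum_{(0,1)}\sum_{(1,2)}C(\varphi_f-\beta')\,\slashed\epsilon_2\,
C(\alpha'-\beta)\,\frac{\slashed p_1(\beta)+m}{\mathcal J\mathcal J'}\,
\slashed\epsilon_1\,C(\alpha-\varphi_i)\bigg]u_i,
\label{M2}
\end{align}
where primes refer to the nodes $(1,2)$. We note three properties of
(\ref{main}).
\begin{description}
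\item[1.] The factor $\sin\pi\delta$ occurs only once, however many exact
propagators the diagram contains.
\item[2.] Permuting the photons within one step of a chain leaves the nodes
unchanged. In $\mathcal M_n$, each $T_{hj}$ is therefore replaced by a
complete free-space tree amplitude between on-shell spinors. Each such group
of terms is separately gauge invariant.
\item[3.] The formula also covers Compton scattering and two-photon
pair-production with momentum transfer to the tube.
\end{description}

For bremsstrahlung all photons are emitted. The reverse triangle inequality in
the $(t,z)$ plane gives $\sqrt{\kappa_j^2+m^2}\ge\sqrt{\kappa_h^2+m^2}+Q$, and
hence $\kappa_j>\kappa_h+Q$. Every $\Delta=\pm i\tau$ is then imaginary, and
the weights in (\ref{main}) are real powers. For normal incidence, the
cross-section per unit length of the tube is
\begin{equation}
d\sigma=\frac{e^{2n}|\mathcal M_n|^2}{8\pi|\mathbf p|}\,d\varphi_f
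\prod_{a=1}^n\frac{d^3k_a}{(2\pi)^32\omega_a},
\label{sigma}
\end{equation}
with each set of photons counted once. For $n=1$ the weights
$e^{\mp\delta\tau}$ are the factors $a^{\pm\delta}$ of \cite{aud96}.

\subsection{Born limit and partial waves}

We now show directly that $\delta\sum_c\mathcal B_c$ equals the sum of the
$n+1$ Feynman diagrams with one external-field vertex. This is also an
independent check of (\ref{rec}) for every $n$. For $N=0$ the vertex is
$2\pi i\delta\,\bm\gamma\cdot(\hat z\times\mathbf q)/\mathbf q^2$.

Consider the line with the first $h$ photons, starting with $u_i$ and ending
with the factor $\slashed p_h(\theta)+m_h$. Let $\mathbf I$ be the sum over
all insertions into this line of $\bm\gamma$, carrying the transverse momentum
$q=p_h(\theta)-p-K_{h0}$. The Ward identity gives $\mathbf q\cdot\mathbf I=0$,
so that
\begin{equation}
f_h(\theta)\equiv-\pi i\,\frac{(\hat z\times\mathbf q)\cdot\mathbf I}{\mathbf q^2}
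=-\pi\frac{I_+}{q_+}=\pi\frac{I_-}{q_-}.
\end{equation}
The Born amplitude is $-\delta\,\bar u_ff_n(\varphi_f)/m$.

The function $f_h$ is rational in $w$. The last two forms show that it is
finite at $w=\infty$ and $w=0$, and that $1/\mathbf q^2$ produces a pole only
where $q_+=q_-=0$. This happens only for $h=0$ at $\theta=\varphi_i$, where
the residue is $2\pi i\,u_i$. All other poles come from propagators that
follow the insertion. They lie at the angles $\beta$ of the nodes $(j,h)$. The
derivative of the denominator there is $\mathcal J$, so the residue is
$\mathcal Nf_j(\alpha)$.

By induction, $f_h$ and $\lim_{\delta\to0}a_h/\delta$ have the same poles and
residues, and so they differ by a constant spinor. This spinor is annihilated
by $\slashed p_h(\theta)-m_h$ for all $\theta$, hence by $\gamma^1$, and it
vanishes. This proves the statement.

The agreement found in \cite{bin04} at low energies thus holds at every
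energy, and for any number of photons. Moreover, (\ref{main}) shows that the
exact amplitude is obtained by reweighting the terms of the Born amplitude.
The expansion parameters are $\pi\delta$ and $\delta\sum_s\Delta_s$. The
latter grows logarithmically when a radial momentum tends to zero, so the Born
approximation is not uniform there.

Turning to partial waves, we expand (\ref{C}):
\begin{equation}
C_0(\theta)=i(\Pi_\uparrow+w\Pi_\downarrow)\times
\begin{cases}-\sum_{\ell\ge0}w^\ell,&\im\theta>0,\\[2pt]
\phantom{-}\sum_{\ell<0}w^\ell,&\im\theta<0.\end{cases}
\end{equation}
Here $\ell$ labels the modes (\ref{modes}). A chain therefore contains only
$\ell_i\ge0$ if $\im\alpha_1>0$, and only $\ell_i<0$ otherwise. It contains
only $\ell_f<0$ if $\im\beta_r>0$, and only $\ell_f\ge0$ otherwise.

In bremsstrahlung, momentum conservation perpendicular to $\mathbf Q$ reads
$\kappa_j\sinh\im\alpha=\kappa_h\sinh\im\beta$. For $n=1$, the numbers
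$\ell_i+\frac12$ and $\ell_f+\frac12$ must then have opposite signs. This is
the selection rule of \cite{aud96}. It holds for each $\mathcal B_c$, and so
also for the Born amplitude, which answers the question raised in
\cite{bin04}.

For $n=2$ the rule fails. Each of the two equal-sign sectors receives one
chain per ordering, from the second line of (\ref{M2}). As a function of the
two azimuths, this chain has simultaneous poles at $\varphi_i=\alpha$ and
$\varphi_f=\beta'$, which the other ordering does not share. The residue is
proportional to $\mathcal N'C(\alpha'-\beta)\mathcal N$. At a one-photon node
joining momenta $P$ and $P'$ we have
\begin{equation}
(\slashed P+m)\slashed\epsilon(\slashed P'+m)\slashed\epsilon\,u(P)
=4(\epsilon\cdot P)^2u(P).
\end{equation}
For generic polarizations each factor of the residue is thus invertible on
on-shell spinors, and the residue is not zero. Equal-sign transitions occur
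already at first order in $\delta$.

\subsection{Non-relativistic limit}

Let the electron be incident normally with speed $v\ll1$, and let the photon
energies be fixed fractions of $T=mv^2/2$. There are cancellations between
chains in this limit, so it is easier to take it in the recursion.

Put $G_j(\theta')=B_{hj}(p_j(\theta'))\,a_j(\theta')$ and
$P=p_j(\theta')+K_{hj}$. Define $b(\theta')$ by $e^{ib}=P_+/\kappa_h$ far in
the lower half-plane and by $e^{-ib}=P_-/\kappa_h$ far in the upper one, with
$\re(b-\theta')$ small. Then $b(\alpha)=\beta$, and (\ref{rec}) reads
\begin{equation}
a_h(\theta)=-\sum_{j<h}\ \sum_{(j,h)}
\operatorname*{Res}_{\theta'=\alpha}\;C\big(\theta-b(\theta')\big)\,G_j(\theta').
\label{res}
\end{equation}
We may add the residues at all nodes $(j,g)$ with $g<h$. They cancel in pairs
as in step (ii), because $b$ depends only on $P$. The integrand is periodic in
$\theta'$. It vanishes as $\im\theta'\to\mp\infty$, because
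$\Pi_\uparrow\gamma_-=\Pi_\downarrow\gamma_+=0$.

By (\ref{node}), all nodes recede to $|\im\theta'|\simeq\ln(1/v)$. Hence
(\ref{res}) equals a pair of integrals along fixed lines $\im\theta'=\pm s_0$,
on which we can let $v\to0$. On a spin eigenstate, $C=iw^{-\nu}/(w-1)$, where
\begin{equation}
\nu=\delta\quad(\Sigma^3=+1),\qquad\nu=\delta-1\quad(\Sigma^3=-1).
\end{equation}
Expanding this kernel in a geometric series, we get
\begin{equation}
a_h\simeq-\sum_{j<h}\big([G_j]_>+[G_j]_<\big). \label{dip}
\end{equation}
To form $[G_j]_>$, expand the limit of $G_j$ for $|w|>1$, keep the powers
$w^{\ell-\nu}$ with $\ell\ge0$, and replace $w$ by $w\kappa_h/\kappa_j$. To
form $[G_j]_<$, expand for $|w|<1$, keep those with $\ell<0$, and replace $w$
by $w\kappa_j/\kappa_h$.

We use the Coulomb gauge, and define
$\mathbf d_a=\bm\epsilon_a^*/(2m\omega_a)$ for each emitted photon. Up to
relative order $v$, one emission multiplies an on-shell spinor by
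$2\mathbf d\cdot\mathbf P\simeq d_-P_++d_+P_-$. Two emissions, summed over
both orders, give $4(\mathbf d_1\cdot\mathbf P)(\mathbf d_2\cdot\mathbf P)$
plus a constant from $\{\slashed\epsilon_1^*,\slashed\epsilon_2^*\}$. The
constant drops out, since $[a_0]_>=[a_0]_<=0$.

Let $\xi=\kappa_n/\kappa_0$ and $\xi_a^2=1-\omega_a/T$. Omitting the phase
$e^{-i\nu(\varphi_f-\varphi_i)}$, one application of (\ref{dip}) gives
\begin{equation}
\mathcal M_1\simeq4\sin\pi\delta\,\big(d_+p'_-\,\xi^{\nu}-d_-p_+\,\xi^{-\nu}\big),
\label{nr1}
\end{equation}
and a second one gives
\begin{align}
\mathcal M_2\simeq4\sin\pi\delta\,\Big\{&d_{1-}d_{2-}\,p_+q_+\,\xi^{-\nu}
-d_{1+}d_{2+}\,p'_-q_-\,\xi^{\nu}\nonumber\\
&+\Big[d_{1+}d_{2-}\big(p_+p'_-\,\xi^{\nu}\xi_2^{-2\nu}
-\kappa_0^2\,\xi^{-\nu}\xi_1^{2+2\nu}\big)+(1\leftrightarrow2)\Big]\Big\}.
\label{nr2}
\end{align}

We insert (\ref{nr2}) in (\ref{sigma}), sum over photon polarizations and
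integrate over all directions. For each photon $|\epsilon_\pm|^2$ becomes
$16\pi/3$, and the cross terms vanish. For $\omega_1>\omega_2$, the double
bremsstrahlung spectrum is
\begin{align}
\frac{d\sigma}{d\omega_1d\omega_2}
=\frac{e^4v^3\sin^2\pi\delta}{36\pi^4m\,\omega_1\omega_2}\Big[
&\xi^{-2\nu}\big(1+\xi^2+\xi_1^{4+4\nu}+\xi_2^{4+4\nu}\big)\nonumber\\
&+\xi^{2+2\nu}\big(1+\xi^2+\xi_1^{-4\nu}+\xi_2^{-4\nu}\big)\Big],
\label{double}
\end{align}
where $\xi^2=1-(\omega_1+\omega_2)/T$. These results show the following.
\begin{description}
\item[1.] The spin projection is conserved, and it enters only through $\nu$.
For $\Sigma^3=+1$ the spectrum has an integrable singularity $\xi^{-2\delta}$
at its end point.
\item[2.] The second line of (\ref{nr2}) consists of the transitions
$\ell=-1\to-1$ and $0\to0$. The one-photon selection rule is thus violated at
leading order in $v$.
\item[3.] As $\omega_2\to0$, (\ref{nr2}) tends to
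$-2(\mathbf d_2\cdot\mathbf q)\,\mathcal M_1$, as the soft-photon theorem
requires.
\end{description}

For comparison with earlier work, take one photon with azimuth $\varphi_k$,
polarized perpendicular to the tube. Then (\ref{nr1}) and (\ref{sigma}) give
\begin{equation}
\frac{d\sigma}{d\omega\,d\Omega\,d\varphi_f}
=\frac{e^2v\sin^2\pi\delta}{32\pi^4m\omega}
\big[\xi^{2+2\nu}+\xi^{-2\nu}+2\xi\cos(\varphi_i+\varphi_f-2\varphi_k)\big].
\end{equation}
This is the result of \cite{aud96,aud98}, including its normalization and its
spin dependence. For small $\delta$ it reduces to that of \cite{bin04}.

\section{Pair-production in the AB potential}

\subsection{Amplitude and Cross-section}

Let a photon of energy $\omega$ create an electron of momentum $p'$, a
positron of momentum $\bar p$ and azimuth $\bar\varphi$, and $n-1$ further
photons. Up to an overall sign, the amplitude is (\ref{main}) with
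\begin{equation}
p\to-\bar p,\qquad u_i\to v(\bar p),\qquad\varphi_i\to\bar\varphi+\pi .
\end{equation}
Indeed, the scattered part of $\psi_0$ is now proportional to
$e^{i\bar Et+i\kappa_0\rho}$. Its charge conjugate is an ingoing cylindrical
wave, as it must be for a positron in the final state. For a normally incident
photon,
\begin{equation}
d\sigma=\frac{e^{2n}|\mathcal M_n|^2}{128\pi^4\omega}\,
d\bar E\,d\bar p^3\,d\bar\varphi\,d\varphi_f
\prod_{\text{emitted}}\frac{d^3k_a}{(2\pi)^32\omega_a}.
\label{sigpair}
\end{equation}

For $n=1$ we have $Q>\kappa_0+\kappa_1$, so that $\Delta=\pm(\pi-i\tau)$. Now
$\im\alpha$ and $\im\beta$ have opposite signs. Since the positron carries the
label $-\ell_i-1$, this gives the selection rule of \cite{skar96}, again for
both the exact and the Born amplitudes.

The two terms of (\ref{M1}) have the weights $e^{\pm\delta\tau}e^{\pm i\pi\delta}$.
The moduli are the factors $(ab)^{\mp\delta}$ of \cite{skar96}, but the phases
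are absent there. We trace this to the positron coefficients $c_n^{(p)}$ in
the arXiv version of that paper. Up to flux-independent factors, they attach
the phase $e^{i\pi\mu/2}$ to each $J_\mu$ in the negative-frequency solution.
This gives the positron an outgoing cylindrical wave, whereas a final state
requires $e^{-i\pi\mu/2}$. Making this change supplies exactly the phases
$e^{\pm i\pi\delta}$. Only the interference between the two terms is affected,
and it drops out at threshold and after integration over azimuths. Phases of
this kind do appear in the spinless calculation \cite{sha04}.

\subsection{Low photon-energy limit}

Let $\omega-2m=\mathcal O(mv^2)$ with $v\ll1$. Denote the radial momenta of
the electron and the positron by $\kappa$ and $\bar\kappa$. For $n=1$,
equation (\ref{node}) gives $e^\tau\simeq4m^2/\kappa\bar\kappa$ and
$\mathcal J\simeq\pm4im^2$. Both kernels $C_0$ in (\ref{M1}) tend to
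$-i\Pi_\uparrow$ for the upper sign, and to $i\Pi_\downarrow$ for the lower
sign. The particles are created with opposite spins, and
\begin{equation}
\frac{d\sigma_1}{d\bar E\,d\bar p^3\,d\bar\varphi\,d\varphi_f}
=\frac{e^2\sin^2\pi\delta}{64\pi^4m^3}\,|\epsilon^3|^2
\left(\frac{4m^2}{\kappa\bar\kappa}\right)^{\pm2\delta},
\label{thr}
\end{equation}
where the sign is that of the electron spin. This agrees with \cite{skar96}
and, for small $\delta$, with \cite{bin04}.

We now add an emitted photon of energy $\omega'=\mathcal O(mv^2)$, in the
dominant channel with the upper sign. Since $\omega'$ is comparable to the
kinetic energies, the soft-photon approximation does not apply.

Take first the ordering in which the absorbed photon is number 1, so that
$\kappa_1^2\simeq\kappa^2+2m\omega'$. We use (\ref{res}) with $h=2$, and again
add the cancelling residues at the nodes $(0,1)$. Near each node we define $b$
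through whichever of $P_\pm$ is of order $m$.

On shell $0$ the nodes $(0,1)$ and $(0,2)$ come in close pairs. The sum of the
residues of a pair is an integral around the circle $|P_\mp|=m$, on which no
denominator is small. It contributes $\mathcal O(\mathcal M_1/m)$, which is
smaller by a factor $v$ than the contribution of shell $1$.

On shell $1$ the rule (\ref{dip}) applies. By the estimates leading to
(\ref{thr}), $a_1\propto(\kappa_1w)^{-\delta}$, and so
\begin{equation}
G_1\propto\big(d_-\kappa_1w+2d^3p'^3+d_+\kappa_1/w\big)(\kappa_1w)^{-\delta}.
\end{equation}
The first two terms belong to $[G_1]_>$ and the last to $[G_1]_<$.

The other ordering follows from charge conjugation combined with the
reflection $y\to-y$. This operation preserves the flux. It exchanges the two
particles, exchanges the $\pm$ components, and reverses the sign of the
coupling. Adding the two orderings, we find
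\begin{equation}
\frac{\mathcal M_2}{\mathcal M_1}\simeq2d^3(\bar p^3-p'^3)
+d_+\big(\bar p_--Y^\delta p'_-\big)+d_-\big(\bar Y^\delta\bar p_+-p'_+\big),
\label{rad}
\end{equation}
where $\mathcal M_1$ is the threshold amplitude at the same $\kappa$ and
$\bar\kappa$, and
\begin{equation}
Y=\frac{\kappa^2}{\kappa^2+2m\omega'},\qquad
\bar Y=\frac{\bar\kappa^2}{\bar\kappa^2+2m\omega'} .
\end{equation}
Summing over the directions and polarizations of the emitted photon, and
averaging over the azimuths of the pair, we get
\begin{equation}
d\sigma_2=d\sigma_1\,\frac{e^2}{12\pi^2m^2}\,\frac{d\omega'}{\omega'}
\Big[2(\bar p^3-p'^3)^2+\kappa^2\big(1+Y^{2\delta}\big)
+\bar\kappa^2\big(1+\bar Y^{2\delta}\big)\Big].
\label{radspec}
\end{equation}
Two features stand out.
\begin{description}
\item[1.] For $\omega'\to0$, and also in the Born limit, (\ref{rad}) becomes
the classical dipole factor $2\mathbf d\cdot(\bar{\mathbf p}-\mathbf p')$.
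\item[2.] At finite flux, one circular component of the radiation of each
particle is reduced, by $Y^\delta$ or $\bar Y^\delta$. The reduced components
rotate in opposite senses for the electron and the positron. The Born
approximation misses this effect.
\end{description}

\section{Conclusion}

We have obtained the tree amplitude for one electron line with any number of
photons in the AB potential, exactly in the flux. It is the finite sum
(\ref{main}), in which each term of the Born amplitude is multiplied by
$\sin\pi\delta/\pi\delta$ and by an exponential of the flux. This extends the
Born results of \cite{bin04} to all orders in the flux, and the exact results
of \cite{aud96,skar96} to all photon numbers.

For one photon, the formula reproduces the known low-energy cross-sections and
supplies a relative phase in pair-production. For two photons, it shows that
the angular momentum selection rule is lost, and it yields the spectra
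(\ref{double}) and (\ref{radspec}).

Several problems remain open. We have treated an infinitely thin tube with the
boundary condition of \cite{hag90}; a finite radius, or another self-adjoint
extension, would change step (iv). We have not studied the non-generic
momenta, which include those where a real process in free space is preceded or
followed by elastic scattering. Loop amplitudes, such as the scattering of a
photon by the tube, also lie outside the present calculation.

\end{document}
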